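\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\SC}{\mathsf{SC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem 3.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Centres of loops]{Centres of loops and two short closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mescher's theorem on two short closed geodesics on pinched Finsler manifolds. If the theorem failed, one could assign to every short loop a centre that does not depend on the starting point of the loop. A map of degree two, obtained from the round circles on a sphere, rules this out. The argument needs no information about the cohomology of the free loop space, and it applies under a weaker topological hypothesis.
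\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Closed geodesics on Finsler manifolds}

Let $F$ be a Finsler metric on a closed manifold $M$, with flag curvature $K$ and reversibility $\lambda=\max\{F(-v) \mid F(v)=1\}$. Two prime closed geodesics are \emph{positively distinct} if they belong to different $S^1$-orbits of the free loop space, and \emph{geometrically distinct} if they belong to different $O(2)$-orbits. We shall prove the following.

\begin{maintheorem}
Let $n\geq 3$ and let $M$ be a closed oriented $2n$-manifold which is not a rational homology sphere. Let $F$ be a Finsler metric on $M$ with
$$\frac14\Big(\frac{\lambda}{1+\lambda}\Big)^2<\delta\leq K\leq 1 .$$
Then there are two positively distinct prime closed geodesics of length at most $\pi/\sqrt\delta$. If $F$ is reversible, they can be chosen geometrically distinct.
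\end{maintheorem}

This contains the main geometric result of S.~Mescher's article on spherical complexities, \cite[Theorem 7.4]{Mescher}. There one assumes that $x^2\neq 0$ for some $x\in H^{2k}(M;\QQ)$ with $1\leq k\leq\frac{n-1}{2}$, which excludes rational homology spheres. The argument in \cite{Mescher} develops a Lusternik-Schnirelmann theory for a new sectional category. It bounds this invariant from below by means of weights of cohomology classes, fibrewise joins, Thom's realization theorem and Jones' Hochschild model of the free loop space. We need none of these tools and no result of \cite{Mescher}. We do use the same two comparison estimates of H.-B.~Rademacher \cite{RadeSphere}.

\subsection*{Centres of loops}

A very short loop has a centre of mass. A loop close to a prime closed geodesic has a preferred point, namely the one that corresponds to a marked point on the geodesic. Neither point depends on where the loop starts. If the short closed geodesics form finitely many orbits of one common length, then the gradient flow of the energy combines the two choices into a continuous centre for all short loops.

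On the other hand, an oriented round circle on $S^2$ can be shrunk to either of its two poles. A continuous centre for all such circles would therefore yield a homotopy from the identity of $S^2$ to the antipodal map. A suspended form of this observation shows that a centre for short loops kills the low-degree rational homology of $M$.

\subsection*{Earlier work}

As noted in \cite{Mescher}, the Riemannian case of Theorem 7.4 there follows from a stronger result of W.~Ballmann, G.~Thorbergsson and W.~Ziller \cite[Theorem D]{BTZ}. Rademacher \cite{RadeExist} combined his estimates with the Fadell-Rabinowitz index to count short closed Finsler geodesics when $H^*(M;\QQ)$ has a single generator; for such manifolds his bounds overlap with the theorem above. Further applications of spherical complexities appear in \cite{Mescher2}.

The use of spaces of round circles goes back to Lusternik, Alber and Klingenberg, see \cite{Klingenberg}, and the two lemmas of Section \ref{SecEnergy} are classical. The relation behind Proposition \ref{PropObstr} is a geometric form of a known property of the circle action on the loop homology of spheres, compare \cite{Menichi}. Centres of loops are analogous to the means studied by B.~Eckmann \cite{Eckmann}. The contribution of this note is the reduction of the theorem to the existence and non-existence of centres.

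\subsection*{Structure of the article}

Section \ref{SecEnergy} collects standard variational facts. Section \ref{SecCentre} constructs centres and derives the obstruction, and Section \ref{SecGeod} puts the two together. The appendix, on which nothing else depends, gives a direct proof of the other theorem in the introduction of \cite{Mescher}.

\subsection*{Notation}

The manifold $M$ is always smooth, closed and connected, and closed geodesics are non-constant. We put $S^1=\RR/\ZZ$, and $B^j$ is the closed unit ball in $\RR^j$. A pair $(Z,X)$ is \emph{$d$-connected} if every map $(B^j,S^{j-1})\to(Z,X)$ with $j\leq d$ is homotopic relative to $S^{j-1}$ to a map into $X$.

\section{The energy functional}
\label{SecEnergy}

Let $\Lambda=H^1(S^1,M)$, and identify $M$ with the set of constant loops. An auxiliary Riemannian metric on $M$ makes $\Lambda$ a complete Hilbert manifold, on which $S^1$ acts isometrically by $(s\cdot\gamma)(t)=\gamma(t+s)$. A closed geodesic is prime exactly when its isotropy group is trivial. The energy $E(\gamma)=\int_0^1F(\dot\gamma)^2\,dt$ is invariant, and on a closed geodesic it equals the square of the length. We write $\Lambda^{<b}=\{E<b\}$ and use two standard facts.

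\begin{enumerate}[(E1)]
\item $E$ is of class $C^{1,1}$ and satisfies the Palais-Smale condition. Its critical points are the constant loops and the closed geodesics \cite{Mercuri}.
\item For each $c>0$ there is an energy non-increasing deformation retraction of $\Lambda^{<c}$ onto a finite-dimensional manifold $P$ of closed geodesic polygons. The function $E|_P:P\to[0,c)$ is proper and $C^1$, and its critical points are those of $E$ in $\Lambda^{<c}$. It is smooth near each closed geodesic and has the same Morse index there as $E$. See \cite[Section 3]{BangertLong}.
\end{enumerate}

We begin with a form of the deformation lemma, compare \cite{Palais}.

\begin{lemma}
\label{LemCover}
Let $f$ be a $C^{1,1}$ function on a complete Hilbert manifold which is bounded below and satisfies the Palais-Smale condition, and let $\phi_t$, $t\geq0$, be its negative gradient flow. Suppose that all critical values in $(-\infty,a]$ are among the numbers $\kappa_1>\dots>\kappa_r$. Let $U_j$ be an open set containing the critical points of value $\kappa_j$. Then there are $b>a$ and $T>0$ with
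$$\{f<b\}\subset\phi_T^{-1}(U_1)\cup\phi_{2T}^{-1}(U_2)\cup\dots\cup\phi_{rT}^{-1}(U_r).$$
\end{lemma}

\begin{proof}
Otherwise there are points $x_k$, $k\geq2$, with $f(x_k)<a+1/k$ and $\phi_{jk}(x_k)\notin U_j$ for all $j$. The integral of $\|\nabla f\|^2$ along the flow line of $x_k$ is bounded independently of $k$. So for $1\leq j\leq r+1$ there are times $t_{jk}\in[(j-1)k,\,jk-1]$ with $\|\nabla f(\phi_{t_{jk}}x_k)\|\to0$ as $k\to\infty$. By the Palais-Smale condition we may assume that $f(\phi_{t_{jk}}x_k)\to\kappa_{m(j)}$, where $1\leq m(1)\leq\dots\leq m(r+1)\leq r$.

The largest $j$ with $m(j)\geq j$ satisfies $m(j)=m(j+1)=j$. Hence on the piece of the flow line with $t\in[jk-1,jk]$, the function $f$ tends to $\kappa_j$ and $\int\|\nabla f\|^2dt\to0$. These pieces therefore have lengths tending to zero, and they contain a Palais-Smale sequence. Thus a subsequence of $\phi_{jk}(x_k)$ converges to a critical point of value $\kappa_j$. This contradicts $\phi_{jk}(x_k)\notin U_j$.
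\end{proof}

The second lemma is the usual consequence of an index bound, compare \cite[\S22]{Milnor}.

\begin{lemma}
\label{LemConn}
Let $b>a>0$. If all closed geodesics of energy greater than $a$ have index greater than $d$, then $(\Lambda,\Lambda^{<b})$ is $d$-connected.
\end{lemma}

\begin{proof}
Let $g:(B^j,S^{j-1})\to(\Lambda,\Lambda^{<b})$ with $j\leq d$. It suffices to deform $g$ into $\Lambda^{<b}$ through maps of pairs. By (E2), with $c>b$ large, we may assume that $g$ takes values in $P$. Choose $a<\beta<b<\beta'<c$ with $E\circ g<\beta$ on $S^{j-1}$ and $E\circ g<\beta'$ on $B^j$.

Approximate $E|_P$ by a smooth Morse function $\tilde E$ having $\beta$ and $\beta'$ as regular values, in the strong $C^1$ topology and, near the closed geodesics, in $C^2$. If the approximation is close enough, then $\{\tilde E\leq\beta'\}$ is compact and contains $g(B^j)$, and $g(S^{j-1})\subset\{\tilde E\leq\beta\}\subset\Lambda^{<b}$. Moreover, each critical point of $\tilde E$ with value in $[\beta,\beta']$ is close to a closed geodesic of energy greater than $a$. It has index greater than $d$, since negative definiteness on a subspace is an open condition. Up to homotopy, $\{\tilde E\leq\beta'\}$ thus arises from $\{\tilde E\leq\beta\}$ by attaching cells of dimension greater than $d$, and $g$ can be pushed off these cells.
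\end{proof}

\section{Centre maps}
\label{SecCentre}

In this section $F$ is an arbitrary Finsler metric on $M$.

\begin{definition}
Let $X\subset\Lambda$ be an $S^1$-invariant subset containing $M$. A \emph{centre map} on $X$ is a continuous map $z:X\to M$ such that $z|_M=\mathrm{id}_M$ and $z(s\cdot\gamma)=z(\gamma)$ for all $s\in S^1$ and $\gamma\in X$.
\end{definition}

\begin{prop}
\label{PropExist}
Let $a>0$. Suppose that the closed geodesics of energy at most $a$ are prime, all have the same energy $\kappa>0$, and form finitely many $S^1$-orbits, possibly none. Then $\Lambda^{<b}$ has a centre map for some $b>a$.
\end{prop}

\begin{proof}
\emph{Loops near the geodesics.} Let $c_1,\dots,c_l$ represent the orbits. These orbits are free, so by Tietze's theorem there is a continuous $\psi:\Lambda\to\CC$ with $\psi(t\cdot c_j)=e^{-2\pi it}$ for all $t$ and $j$. The function
$$\zeta(\gamma)=\int_0^1e^{2\pi it}\,\psi(t\cdot\gamma)\,dt$$
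satisfies $\zeta(c_j)=1$ and $\zeta(s\cdot\gamma)=e^{-2\pi is}\zeta(\gamma)$. Thus $U=\{\zeta\neq0\}$ is an invariant open set containing the orbits, and $\theta=\frac1{2\pi}\arg\zeta:U\to S^1$ satisfies $\theta(s\cdot\gamma)=\theta(\gamma)-s$.

\emph{Very short loops.} Embed $M$ in $\RR^N$, let $\rho$ be the retraction of a tubular neighbourhood onto $M$, and put $\mu(\gamma)=\int_0^1\gamma(t)\,dt\in\RR^N$. Choose $\varepsilon>0$ so small that the convex hull of each loop of energy at most $2\varepsilon$ lies in this neighbourhood. Let $\chi:\RR\to[0,1]$ be continuous, equal to $1$ on $(-\infty,\varepsilon]$ and to $0$ on $[2\varepsilon,\infty)$.

\emph{Gluing.} The negative gradient flow $\phi_t$ of $E$ is equivariant and fixes $M$ pointwise. Apply Lemma \ref{LemCover} to the values $\kappa>0$ and the sets $U$ and $\Lambda^{<\varepsilon}$. We obtain $b>a$ and $T>0$ such that $\Lambda^{<b}$ is covered by the invariant open sets
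$$V=\phi_T^{-1}(U),\qquad W=\phi_{2T}^{-1}(\Lambda^{<\varepsilon}).$$
Write $\gamma'=\phi_{2T}(\gamma)$ and $\tau=\chi(E(\gamma'))$, and define
$$z(\gamma)=\begin{cases}\rho\big(\mu(\gamma')\big)&\text{if }\gamma\in W,\\[2pt]
\rho\big(\tau\,\mu(\gamma')+(1-\tau)\,\gamma'(\theta(\phi_T\gamma))\big)&\text{if }\gamma\in V.\end{cases}$$
The argument of $\rho$ lies in the convex hull of $\gamma'$ if $E(\gamma')\leq2\varepsilon$, and in $M$ otherwise. So both expressions are defined and continuous. They agree on $V\cap W$, where $\tau=1$. They are invariant, because the shift of $\theta$ cancels the shift of the parameter of $\gamma'$. Finally, constant loops lie in $W$ and are fixed by $z$.
\end{proof}

We now turn to the obstruction.

\begin{prop}
\label{PropObstr}
Let $p\geq2$. If $X$ has a centre map and $(\Lambda,X)$ is $(p+1)$-connected, then $2g_*[S^p]=0$ in $H_p(M;\ZZ)$ for every smooth map $g:S^p\to M$.
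\end{prop}

\begin{proof}
Regard $S^p$ as a subset of $\RR^3\times\RR^{p-2}$ and $B^{p-1}$ as a subset of $\RR\times\RR^{p-2}$. Put $Y=SO(3)\times B^{p-1}$. A point $y\in Y$, consisting of a frame $(e_1,e_2,v)$ and a pair $(h,w)$, determines a round circle on $S^p$ and hence a loop in $M$:
$$\Gamma(y)(t)=g\Big(hv+\sqrt{1-h^2-|w|^2}\,\big(e_1\cos2\pi t+e_2\sin2\pi t\big),\ w\Big).$$
The group $S^1$ acts freely on $Y$ by rotating $(e_1,e_2)$, and $\Gamma:Y\to\Lambda$ is continuous and equivariant. The quotient is $Y/S^1=S^2\times B^{p-1}$, with coordinates $(v,h,w)$. For $y\in\partial Y$ the loop $\Gamma(y)$ is constant with value $g(q(v,h,w))$, where
$$q:S^2\times S^{p-2}\to S^p,\qquad q(v,h,w)=(hv,w).$$

The quotient $S^2\times B^{p-1}$ is obtained from its boundary by attaching two cells, of dimensions $p-1$ and $p+1$. A circle bundle over a ball is trivial, so $Y$ is obtained from $\partial Y$ by equivariantly attaching $S^1\times B^{p-1}$ and then $S^1\times B^{p+1}$. An equivariant map or homotopy on $S^1\times B^j$ is the same as an ordinary one on $B^j$. Since $(\Lambda,X)$ is $(p+1)$-connected, we can push the two cells into $X$, one after the other. This gives an equivariant map $\Gamma':Y\to X$ that agrees with $\Gamma$ on $\partial Y$.

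Let $z$ be the centre map. Then $z\circ\Gamma'$ is invariant, so it descends to a map $S^2\times B^{p-1}\to M$ extending $g\circ q$. It follows that
$$(\deg q)\,g_*[S^p]=(g\circ q)_*\big[\partial(S^2\times B^{p-1})\big]=0.$$
The map $q$ sends each of the sets $\{h>0\}$ and $\{h<0\}$ diffeomorphically onto the complement of $\{0\}\times\RR^{p-2}$ in $S^p$. These two sheets are exchanged by $(v,h,w)\mapsto(-v,-h,w)$, which leaves $q$ unchanged. This involution reverses the orientations of both $S^2$ and $B^{p-1}$, so it preserves the orientation of their product and of its boundary. Hence $\deg q=\pm2$.
\end{proof}

\section{Centre maps and closed geodesics}
\label{SecGeod}

Curvature enters only through the following known results. Part a) is Synge's theorem in L.~Auslander's Finsler version \cite{Auslander}. Parts b) and c) are Theorem 4 and Lemma 3 of \cite{RadeSphere}, restated in \cite[Theorem 1 and Lemma 1]{RadeExist}.

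\begin{theorem}
\label{ThmComp}
Let $M$ be closed, oriented and of dimension $2n$, and let $F$ have reversibility $\lambda$ and flag curvature $0<\delta\leq K\leq1$. Then:
\begin{enumerate}[a)]
\item $M$ is simply connected.
\item Every closed geodesic has length at least $\pi(1+1/\lambda)$.
\item Every closed geodesic of length greater than $\pi/\sqrt\delta$ has index at least $2n-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{ThmMain}
Let $n\geq 3$ and let $M$ be a closed oriented $2n$-manifold which is not a rational homology sphere. Let $F$ be a Finsler metric on $M$ with
$$\frac14\Big(\frac{\lambda}{1+\lambda}\Big)^2<\delta\leq K\leq 1 .$$
Then there are two positively distinct prime closed geodesics of length at most $\pi/\sqrt\delta$. If $F$ is reversible, they can be chosen geometrically distinct.
\end{theorem}

\begin{proof}
Put $a=\pi^2/\delta$. The pinching condition says that $\sqrt a<2\pi(1+1/\lambda)$, so by Theorem \ref{ThmComp}.b) all closed geodesics of energy at most $a$ are prime. If the theorem fails, they are contained in one $S^1$-orbit or, for reversible $F$, in one $O(2)$-orbit. In either case they form at most two $S^1$-orbits and have the same energy. By Proposition \ref{PropExist}, $\Lambda^{<b}$ has a centre map for some $b>a$. By Theorem \ref{ThmComp}.c) and Lemma \ref{LemConn}, the pair $(\Lambda,\Lambda^{<b})$ is $(2n-2)$-connected.

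Let $p>0$ be minimal with $H_p(M;\QQ)\neq0$. Since $M$ is simply connected and not a rational homology sphere, Poincar\'e duality gives $2\leq p\leq n$. The rational Hurewicz theorem \cite{Serre} gives $\pi_p(M)\otimes\QQ\cong H_p(M;\QQ)$, so there is a smooth $g:S^p\to M$ for which $g_*[S^p]$ has infinite order. But $p+1\leq n+1\leq2n-2$, so Proposition \ref{PropObstr} yields $2g_*[S^p]=0$, a contradiction.
\end{proof}

\begin{remark}
\begin{enumerate}[(1)]
\item The same proof shows that the closed geodesics of length at most $\pi/\sqrt\delta$ either have at least two different lengths or form infinitely many $S^1$-orbits.
\item Some topological hypothesis is necessary. The unit sphere, with $\delta=1$, has no closed geodesic of length at most $\pi$.
\item The proof of Theorem 7.4 in the arXiv version of \cite{Mescher} uses the claim that $x^2$ pulls back to zero under every map $S^2\times P\to M$, with $P$ closed and oriented of dimension $4k-2$. For $M=\CC P^3$ and $k=1$ this fails, as the branched double cover $\CC P^1\times\CC P^1\to\CC P^2\subset\CC P^3$ shows. Our argument does not involve that step.
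\end{enumerate}
\end{remark}

\appendix

\section{The estimate for critical orbits}

Lemma \ref{LemCover} also gives \cite[Theorem 1]{Mescher} directly. Let $S_nM$ be the space of nullhomotopic maps $S^n\to M$, where now $n\geq1$. A \emph{filling} of a subset of $S_nM$ is a continuous choice of extensions of its elements over $B^{n+1}$. For $A\subset S_nM$, the spherical complexity $\SC_{n,M}(A)$ is the least number of relatively open subsets with fillings that cover $A$. We make explicit two hypotheses, completeness and boundedness from below, which the gradient flow argument in \cite[Section 2]{Mescher} also needs.

\begin{theorem}
Let $G\subset O(n+1)$ be a closed subgroup, and let $\MM$ be a $G$-invariant subspace of $S_nM$ which is a complete Hilbert manifold. Let $f\in C^1(\MM)$ be $G$-invariant, bounded below and constant on the constant maps, and let it satisfy the Palais-Smale condition. Suppose that
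\begin{enumerate}[(i)]
\item $n=1$ and $\pi_1(M)$ is torsion-free, or
\item all non-constant critical points have trivial isotropy.
\end{enumerate}
Then for each $a\in\RR$ the number $\nu$ of orbits of non-constant critical points in $\{f\leq a\}$ is at least $\SC_{n,M}(\{f\leq a\})-1$.
\end{theorem}

\begin{proof}
Assume $\nu<\infty$, and let $Q\subset S_nM$ be the compact union of these orbits and all constant maps. We claim that $Q$ has a filling. Constant maps are filled by constants. In case (ii), choose an extension $u$ of one point $\gamma$ in each orbit, and fill $R\cdot\gamma$ by $R\cdot u$ for $R\in G$. In case (i), cover the $G$-orbits by finitely many $SO(2)$-orbits. View $B^2$ as a subset of $\CC$ and write $\gamma(y)=\beta(y^k)$, where $k$ is the order of the isotropy group of $\gamma$ in $SO(2)$. As $\pi_1(M)$ is torsion-free, $\beta$ has an extension $v$. Then $u(y)=v(y^k)$ is fixed by that isotropy group, and the same rule applies.

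The filling and the evaluation map together define a map $(Q\times B^{n+1})\cup(S_nM\times S^n)\to M\subset\RR^N$. Extending it by Tietze's theorem and composing with $\rho$, we obtain a filling of an open neighbourhood $U$ of $Q$.

There are at most $\nu+1$ critical values in $(-\infty,a]$. If $f$ is $C^{1,1}$, Lemma \ref{LemCover} covers $\{f\leq a\}$ by $\nu+1$ open sets $\phi_{jT}^{-1}(U)$. Each of these has a filling: use the flow line from $\gamma$ to $\phi_{jT}(\gamma)$ on a collar of $S^n$, and the filling of $\phi_{jT}(\gamma)$ inside the collar.

If $f$ is only $C^1$, choose locally Lipschitz vector fields $\xi_k$ with $\|\xi_k\|^2\leq df(\xi_k)$ and $\|df\|^2\leq2\,df(\xi_k)+1/k$. They exist by a partition of unity, since both conditions are convex and locally solvable. Run the proof of Lemma \ref{LemCover} with the flow of $-\xi_k$ for the point $x_k$, and with $df(\xi_k)$ in place of $\|\nabla f\|^2$. This gives the required cover for one of these flows.
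\end{proof}

\end{document}
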